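# The Minimax Regret of Budgeted Bidding for Virtual Trading in Electricity Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A virtual trader divides a daily budget among $K$ options for $T$ days without knowing the price distribution. Baltaoglu, Tong, and Zhao obtained regret $O(\sqrt{T\log T})$ under a Lipschitz assumption, and an $\Omega(\sqrt T)$ lower bound for one option. We determine the minimax regret of their model up to an absolute constant, for every number of options, horizon, budget, payoff bound $M$, risk weight $\rho$, Lipschitz constant, and $\ell_p$ norm. For large $T$ it is $\Theta(MK\sqrt{(1+\rho M)T})$, and this rate needs no Lipschitz assumption. A deterministic policy attains the minimax order with $O(Kt)$ operations on day $t$. For a risk-neutral trader, a second polynomial-time policy keeps the rate $MK\sqrt T$ when real-time prices are adversarial. We also give matching bounds for nonstationary day-ahead prices with bounded conditional densities.

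## I. Introduction

In a two-settlement electricity market, a virtual trader takes a position at the day-ahead (DA) price and closes it at the real-time (RT) price. Each location and hour offers a separate opportunity, so a limited budget must be spread over hundreds or thousands of options. Their number can exceed the number of days of useful data. The dependence of a guarantee on the size of the market therefore matters as much as its dependence on the horizon.

Baltaoglu, Tong, and Zhao [1] formulated this task as an online learning problem and proposed dynamic programming on discrete set (DPDS). Suppose that prices are i.i.d., each option pays at most $M$ in absolute value, and the mean-variance objective with risk weight $\rho$ is Lipschitz. Their regret bound has leading term of order
$$MK^{3/2}(1+\rho M)\sqrt{T\log T}.\tag{1}$$
Their lower bound is $\Omega(\sqrt T)$, for $K=1$ and $\rho=0$.

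### A. Main Contributions

Our main result closes this gap in all parameters at once. Let $B$ be the budget, and let the objective be $L$-Lipschitz in the $\ell_p$ norm. Theorems 1 and 2 show that the minimax regret is within a factor $240$ of
$$\max_{1\le n\le K}\min\left\{LB\,n^{1/p-1}T,\ \ MnT,\ \ Mn\sqrt{(1+\rho M)\,T\log\frac{eK}{n}}\right\}.\tag{2}$$
This has three consequences.

- For large $T$, (2) equals $MK\sqrt{(1+\rho M)T}$. This is smaller than (1) by a factor $\sqrt{K(1+\rho M)\log T}$.
- The value $L=\infty$ is allowed. Continuity is unnecessary, and DA prices may have atoms.
- Large markets have a different rate. If $M=L=B=1$, $p=2$, $\rho=0$, and $1\le\log K\le T\le K$, the minimax regret is $\Theta(T^{5/6}(\log K)^{1/6})$.

Our policy takes $O(Kt)$ operations on day $t$, as does the fastest version of DPDS covered by [1].

We then relax the i.i.d. assumption for $\rho=0$ (Theorem 3). RT prices may be chosen by an adaptive adversary. DA prices may either be i.i.d. with an unknown law or form any process with bounded conditional densities. Neither bound contains a factor $\log T$.

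### B. Related Work

The closest works are [1] and its conference version [2]. We know of no later improvement of their bounds for this model. Our analysis of the i.i.d. case borrows offset symmetrization [3], Hoeffding's averaging of U-statistics [4], and thresholding from sparse estimation [5]. The optimization step uses the trimming and merging techniques of knapsack approximation schemes [6], [7].

A second line of work treats partly adversarial data for general hypothesis classes. Lazaric and Munos [8] introduced learning with unknown i.i.d. inputs and adversarial labels; see [9], [10] for recent developments. For a known input law, a nonconstructive bound by Rademacher complexity appears in [11]. Adversaries with bounded densities are studied in [12] and, for an unknown reference measure, in [13]. The bounds of [8], [12], [13] contain logarithmic factors in $T$. Theorem 3 avoids these factors for budgeted bidding, in polynomial time.

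Its proof combines algorithmic chaining [14] with coordinatewise entropy regularization [15] and approximate Frank–Wolfe steps [16]. Chaining was applied to smooth adversaries in [17], and approximation schemes were used in online optimization in [18]. The lower bound adapts the binary-search construction of [19], [12].

## II. Virtual Trading in Electricity Markets

We use the translated prices of [1], which put demand and supply bids in the same form. On day $t$, option $k$ has DA price $\lambda_{t,k}>0$, RT price $\pi_{t,k}$, and spread $\nu_{t,k}=\pi_{t,k}-\lambda_{t,k}$. A bid $z$ on this option pays
$$y_{t,k}(z)=\nu_{t,k}\mathbf 1\{\lambda_{t,k}\le z\}.$$
The trader selects $x_t$ from $\mathcal F=\{x\in\mathbb R^K:x\ge0,\ \|x\|_1\le B\}$, receives $y_t(x_t)=\sum_k y_{t,k}(x_{t,k})$, and then sees all prices of the day. Policies may be randomized.

We write $\|x\|_0$ for the number of nonzero bids. Logarithms are natural unless a base is shown. Running times count operations on real numbers, including logarithms and rounding.

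## III. Online Learning Approach to Virtual Trading

### A. Problem Formulation

For $\rho\ge0$, the objective, denoted $r^{(\rho)}$ in [1], is
$$g(x)=\sum_k g_k(x_k),\qquad g_k(z)=\mathbb E\,y_{t,k}(z)-\rho\operatorname{Var}y_{t,k}(z).$$
The assumptions are as follows.

**A1.** The vectors $(\lambda_t,\pi_t)$ are i.i.d. over days with unknown law $f$. Dependence within a day is arbitrary.

**A2.** $|y_{t,k}(z)|\le M$ for all $z\in[0,B]$.

**A3.** $|g(x)-g(x')|\le L\|x-x'\|_p$ on $\mathcal F$, where $1\le p\le\infty$ and $0<L\le\infty$. The value $L=\infty$ imposes no condition.

The payoff range $[l,u]$ of [1] contains zero, so A2 holds there with $M=\max(u,-l)\le u-l$. A DA price above $B$ never clears. We set its spread to zero, so that $|\nu_{t,k}|\le M$.

Let $g^*=\sup_{\mathcal F}g$. The regret of a policy $\mu$ and the minimax regret are
$$\mathcal R_T^\mu(f)=\sum_{t=1}^T\mathbb E\big(g^*-g(x_t)\big),\qquad \mathcal R_T^*=\inf_\mu\sup_f\mathcal R^\mu_T(f),$$
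where $f$ ranges over the laws satisfying A1–A3.

Put $\kappa=1+\rho M$. For $n\in\{1,\dots,K\}$, define
$$\ell_n=\log\frac{eK}{n},\qquad a_n=LBn^{1/p-1},\qquad b_n(t)=Mn\min\Big\{1,\sqrt{\kappa\ell_n/t}\Big\},$$
and let
$$\Psi(t)=\max_n\min\{a_n,b_n(t)\}.$$
Expression (2) is $T\Psi(T)$. Note that $a_n$ and $b_n/n$ are nonincreasing in $n$, while $b_n$ is nondecreasing.

### B. A Penalized ERM Approach

After $t\ge2$ days, let $\bar r_k(z)$ be the sample mean of $y_{1,k}(z),\dots,y_{t,k}(z)$, and let $\bar v_k(z)$ be their unbiased sample variance. Then $\bar g_k=\bar r_k-\rho\bar v_k$ is an unbiased estimate of $g_k$. It changes only at observed DA prices.

Empirical risk minimization (ERM) maximizes $\sum_k\bar g_k(x_k)$. In a large market, many options look profitable by chance, so we charge a fee for each nonzero bid. The fee balances the loss $a_n$ from using only $n$ options against the cost $b_n(t)$ of learning which ones to use.

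### C. DPTL: A Polynomial-Time Online Learning Algorithm

DPDS rounds bids, which is why it needs continuity. We keep bids exact and approximate payoffs instead.

**Lemma 1.** *For each $k$, let $\mathcal Z_k\subset[0,B]$ be finite and contain $0$, and let $h_k:\mathcal Z_k\to(-\infty,1]$ satisfy $h_k(0)=0$. Write $h(x)=\sum_kh_k(x_k)$, and let $0<\xi\le1$. In $O(\sum_k|\mathcal Z_k|+K/\xi^2)$ operations one can find $\hat x\in\mathcal F\cap\prod_k\mathcal Z_k$ such that $h_k(\hat x_k)\ge0$ for every $k$ and*
$$h(\hat x)\ge h(x)-4\xi\|x\|_0\qquad\text{for all }x\in\mathcal F\cap\textstyle\prod_k\mathcal Z_k.$$

*Proof.* See Appendix A.

Our policy, dynamic programming on trimmed lists (DPTL), starts with $x_1=0$. After day $t$ it proceeds as follows.

1. Let $n$ be the least index with $a_n\le b_n(t)$, or $n=K$ if there is none. Put $c=\sqrt{\kappa\ell_n/t}$.
2. If $a_1\le b_1(t)$ or $c>1/4$, bid $x_{t+1}=0$.
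3. Otherwise, set the fee $\tau=35cM$ if $n<K$, and $\tau=0$ if $n=K$. Bid the output of Lemma 1 for
$$\mathcal Z_k=\{0,\lambda_{1,k},\dots,\lambda_{t,k}\}\cap[0,B],\qquad h_k(z)=\frac{\bar g_k(z)-\tau\mathbf 1\{z>0\}}{M},\qquad \xi=t^{-1/2}.$$

The DA prices are kept sorted by insertion, and prefix sums give all values of $\bar g_k$. The daily cost is therefore $O(Kt)$. The horizon is not an input.

### D. Order Optimality of DPTL

**Theorem 1.** *Under A1–A3, for all $t,T\ge1$, DPTL satisfies*
$$\mathbb E\big(g^*-g(x_{t+1})\big)\le115\,\Psi(t),\qquad \mathcal R_T^{\rm DPTL}(f)\le240\,T\Psi(T).$$
*In particular, when run with $L=\infty$, it has regret at most $240MK\sqrt{(1+\rho M)T}$ under A1 and A2 alone.*

*Proof.* See Appendix B.

A maximal inequality along the sorted DA prices replaces the union bound of [1], which removes the factor $\sqrt{K\log T}$. The gain in $\rho$ arises because a bid with $\bar g_k\ge0$ has sample variance at most $M/\rho$, and small variances can be estimated more accurately than large ones.

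**Theorem 2.** *For all $K,T\ge1$, $B,M>0$, $\rho\ge0$, $0<L\le\infty$, and $1\le p\le\infty$,*
$$\mathcal R_T^*\ge\frac1{240}\,T\Psi(T).$$

*Proof.* See Appendix C.

The proof builds an option whose mean and risk penalty cancel exactly at every bid. It then hides $n$ slightly profitable perturbations among $K$ such options.

DPTL needs $L$ and $p$ only to do better than $MK\sqrt{\kappa T}$. Some such knowledge is necessary, because no single policy has the minimax order for all $L$.

**Proposition 1.** *Let $M=B=1$, $\rho=0$, and $K=T$. For each $C\ge1$ there is $c_C>0$ such that the following holds for large $T$. Any policy with regret at most $CK\sqrt T$ on all laws satisfying A1 and A2 has regret at least $c_CT$ on some law that also satisfies A3 with $L=1$, $p=2$.*

*Proof.* See Appendix C.

### E. Learning Beyond Independent Prices

Now let $\rho=0$ and drop A1 and A3. Each day's prices may have any law depending on past prices and bids. Given that past, they are independent of the trader's current random choice. We use the regret against the best bid in hindsight,
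$$\widetilde{\mathcal R}_T=\mathbb E\Big[\sup_{x\in\mathcal F}\sum_{t\le T}y_t(x)-\sum_{t\le T}y_t(x_t)\Big].$$
Besides A2, we impose one of two conditions. Both concern only DA prices.

**(I)** Given the past, $\lambda_{t,k}$ has a fixed unknown law $\mu_k$. In this case put $\Lambda=1$.

**(II)** Given the past, $\lambda_{t,k}$ has a density bounded by a known constant $D$. In this case put $\Lambda=1+\log(1+DB/K)$.

**Theorem 3.** *For each of the two conditions there is a randomized policy such that, for all $T$,*
$$\widetilde{\mathcal R}_T\le360\,MK\min\{T,\sqrt{\Lambda T}\}.$$
*Its cost on day $t$ is polynomial in $K$ and $t$, and also in $DB$ under (II). No policy improves this bound by more than an absolute constant under (I), or under (II) with $DB\ge K$.*

*Proof.* See Appendix D.

The policy represents each bid by its roundings on nested grids and uses a separate learning rate for each grid. Letting $D\to\infty$ in the lower bound shows that regret is linear when DA prices are unrestricted.

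## IV. Conclusion

Expression (2) gives the minimax regret of the model of [1] up to an absolute constant, and attaining it requires no increase in the order of the running time. For a risk-neutral trader, the rate $MK\sqrt T$ requires no statistical model of RT prices.

The numerical constants are not optimized, and we have not tested the policies on market data. Our lower bounds use the symmetric payoff range $[-M,M]$, so strongly one-sided ranges may allow smaller regret. We also leave open a risk-averse version of Theorem 3 and the sharp rate under (II) when $DB<K$.

Throughout the appendices we take $M=1$. This amounts to dividing payoffs and $L$ by $M$ and replacing $\rho$ by $\rho M$.

## Appendix A: Proof of Lemma 1

Add dummy options with $\mathcal Z_k=\{0\}$ until $K$ is a power of two. Place the options at the leaves of a complete binary tree. Each node stores a list of bid vectors for the options below it, with their costs (sums of bids) and values (sums of $h_k$).

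A leaf starts from all $z\in\mathcal Z_k$ with $h_k(z)\ge0$. An internal node starts from all pairs of entries of its children with total cost at most $B$. A node at height $j\ge0$ then trims its list: with $\xi_j=\xi/(j+1)^2$, it groups entries by $\lfloor\log(1+\text{value})/\xi_j\rfloor$ and keeps a cheapest entry of each group. The zero vector always survives. We output the root entry of largest value.

Values at height $j$ lie in $[0,2^j]$, so a trimmed list has $O((j+1)^3/\xi)$ entries. Storing entries as pairs of pointers, the internal nodes take
$$O\Big(\sum_jK2^{-j}(j+1)^6/\xi^2\Big)=O(K/\xi^2)$$
operations.

Fix $x$. We may assume that every $h_k(x_k)\ge0$, by setting the other bids to zero. For a node $v$ at height $j$, let $x^v$ be the part of $x$ below $v$, and put $n_v=\|x^v\|_0$. We claim that the list at $v$ has an entry that costs no more than $x^v$ and has value at least
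$$h(x^v)-2n_v\sum_{i\le j}\xi_i.$$

If $n_v=0$, take the zero vector. Otherwise, by induction, the untrimmed list has an entry of no greater cost than $x^v$ with value $V\ge V_0:=h(x^v)-2n_v\sum_{i<j}\xi_i$. Its representative after trimming has value at least
$$(1+V)e^{-\xi_j}-1\ge(1-\xi_j)V_0-\xi_j\ge V_0-2n_v\xi_j,$$
because $V_0\le n_v$ and $n_v\ge1$. This proves the claim. The lemma follows from $2\sum_j\xi_j\le4\xi$. ∎

## Appendix B: Proof of Theorem 1

We use the Orlicz norm $\|Z\|_\psi=\inf\{s>0:\mathbb Ee^{|Z|/s}\le2\}$.

**Lemma 2.** *Let $(W_i,X_i)_{i\le t}$ be i.i.d. real pairs with $W_i$ bounded, and let $c>0$. Let $I$ range over the empty set and all half-lines $(-\infty,z]$, or over the empty set and all half-lines $(z,\infty)$. Put $f_i=W_i\mathbf 1\{X_i\in I\}$. Then*
$$Z=\sup_I\frac1t\sum_i\big[f_i-\mathbb Ef_i-c(f_i^2+\mathbb Ef_i^2)\big]\ge0$$
*satisfies $\|Z\|_\psi\le2/(ct)$.*

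*Proof.* Let $f_i'$ come from an independent sample, and let $\sigma_i$ be independent fair signs. Apply Jensen's inequality, exchange $f_i$ and $f_i'$ at random, and then use Cauchy–Schwarz. This gives
$$\mathbb Ee^{ctZ/2}\le\mathbb E\exp\Big(\frac c2\sup_I\sum_i\big[\sigma_i(f_i-f_i')-c(f_i^2+f_i'^2)\big]\Big)\le\mathbb Ee^{cS},$$
where $S=\sup_I\sum_i(\sigma_if_i-cf_i^2)$.

Condition on the sample and sort it by $X_i$ in the appropriate direction. Each sum in $S$ is then a prefix sum of the terms $\sigma_iW_i-cW_i^2$. Since $\cosh(2cW_i)\le e^{2c^2W_i^2}$, the exponential of $2c$ times the prefix sum is a supermartingale starting at one. Its maximal inequality gives $\Pr(S>s)\le e^{-2cs}$. Hence $\mathbb Ee^{cS}\le2$. ∎

If $0\le W_i\le1$ and $c\le1/4$, applying the lemma to $-W_i$ gives, for all $I$,
$$\mathbb Ef_1\le\frac{(1+c)\bar f+Z}{1-c}\le(1+3c)\bar f+\tfrac43Z,\qquad \bar f=\tfrac1t\textstyle\sum_if_i.\tag{3}$$

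**Lemma 3.** *Let $t\ge2$ and $0<c\le1/4$. For each $k$ there is a random variable $Y_k\ge0$ with $\|Y_k\|_\psi\le24\kappa/(ct)$ such that*
$$\bar g_k(z)-g_k(z)\le11c+Y_k\qquad\text{for every }z\text{ with }\bar g_k(z)\ge0.$$

*Proof.* Omit the index $k$. Let $r(z)$ and $v(z)$ be the mean and variance of $y(z)$, and let primes denote an independent copy. Splitting $v=\frac12\mathbb E(y-y')^2$ according to whether one or both copies clear gives $v=sG+2w$, where
$$s=\mathbb E\,\nu^2\mathbf 1\{\lambda\le z\},\qquad G=\Pr(\lambda>z),\qquad w=\mathbb E\,\frac{(\nu-\nu')^2}{4}\mathbf 1\{\max(\lambda,\lambda')\le z\}.$$
Let $\bar s,\bar G$ be the corresponding sample means, and let $\bar w$ be the average over pairs of distinct days. The same splitting gives
$$\bar v=\tfrac{t}{t-1}\bar s\bar G+2\bar w\ge\bar s\bar G+2\bar w.$$

By Lemma 2 and (3), simultaneously for all $z$,
$$\bar r-r\le2c+Z_0,\qquad s\le(1+3c)\bar s+\tfrac43Z_1,\qquad G\le(1+3c)\bar G+\tfrac43Z_2,$$
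where $Z_0,Z_1,Z_2$ have norm at most $2/(ct)$.

For each permutation of the days, apply (3) to the $\lfloor t/2\rfloor\ge t/3$ consecutive disjoint pairs. Averaging over permutations gives
$$w\le(1+3c)\bar w+\tfrac43Z_3,\qquad\|Z_3\|_\psi\le6/(ct).$$
Since $G,\bar s\le1$ and $(1+3c)^2\le1+9c$, it follows that
$$v\le(1+9c)\bar v+\tfrac43Z_1+\tfrac73Z_2+\tfrac83Z_3.$$

If $\bar g(z)\ge0$, then $\rho\bar v(z)\le\bar r(z)\le1$. The claimed inequality therefore holds with $Y=Z_0+\rho(\frac43Z_1+\frac73Z_2+\frac83Z_3)$. By the triangle inequality, $\|Y\|_\psi\le(2+70\rho/3)/(ct)\le24\kappa/(ct)$. ∎

We now prove the theorem. Fix $t$, write $\Psi=\Psi(t)$ and $b_n=b_n(t)$, and take $n,c$ from the algorithm. If $a_1\le b_1$, the zero bid has regret $g^*\le LB=\Psi$. Assume from now on that $a_1>b_1$.

*Reduction to $n$ bids.* Let $g_n^*=\sup\{g(x):x\in\mathcal F,\ \|x\|_0\le n\}$. We claim that
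$$b_n\le2\Psi,\qquad g^*\le g_n^*+\Psi.\tag{4}$$
If no index satisfies $a_n\le b_n$, then $n=K$ and $b_K=\Psi$, so (4) holds.

Otherwise $n\ge2$, $a_n\le\Psi$, and $b_n\le2b_{n-1}\le2\Psi$. Delete all but the $n$ largest coordinates of any $x\in\mathcal F$. The deleted coordinates are at most $B/n$ each and sum to at most $B$. Their $\ell_p$ norm is thus at most $Bn^{1/p-1}$. By A3, the deletion loses at most $a_n$, which proves (4).

*The case $c>1/4$.* Here $g_n^*\le n\le4b_n$. By (4), the zero bid has regret at most $9\Psi$.

*The case $c\le1/4$.* Lemma 3 gives $\|Y_k\|_\psi\le24c/\ell_n$. Therefore
$$\sum_k\mathbb E(Y_k-24c)_+\le K\int_{24c}^\infty2e^{-s\ell_n/(24c)}\,ds=\frac{48cn}{e\,\ell_n}\le18cn.$$
Let $\hat x=x_{t+1}$. Every nonzero $\hat x_k$ has $\bar g_k(\hat x_k)\ge0$, so
$$g_k(\hat x_k)\ge\bar g_k(\hat x_k)-35c-(Y_k-24c)_+.$$
Either $\tau=35c$ or $n=K$. In both cases, summing over the nonzero bids yields
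$$\mathbb Eg(\hat x)\ge\mathbb Eh(\hat x)-(35c-\tau)n-18cn.$$

Fix $x\in\mathcal F$ with $\|x\|_0\le n$. Rounding each $x_k$ down to $\mathcal Z_k$ preserves $\bar g_k(x_k)$ and feasibility, and creates no new nonzero bid. Lemma 1, unbiasedness, and $\xi\le c$ give
$$\mathbb Eh(\hat x)\ge g(x)-\tau n-4cn.$$
Hence $\mathbb Eg(\hat x)\ge g_n^*-57cn=g_n^*-57b_n$. By (4), this is at least $g^*-115\Psi$.

*Summation.* At $t=1$ we have $c\ge1$, so the bounds for the zero bid show that $g^*\le9\Psi(1)$. This covers the first day. Since $\Psi(t)\le\sqrt{T/t}\,\Psi(T)$ for $t\le T$,
$$\mathcal R_T^{\rm DPTL}(f)\le9\Psi(1)+115\sum_{t<T}\Psi(t)\le240\,T\Psi(T).\qquad∎$$

## Appendix C: Proofs of Theorem 2 and Proposition 1

For $\omega>0$, let $\phi_\omega(z)=\min\{1,(2z/\omega-1)_+\}$. This function vanishes on $[0,\omega/2]$, is $(2/\omega)$-Lipschitz, and satisfies $\phi_\omega(z)\le z/\omega$ for $z\ge0$.

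**Lemma 4.** *Let $\omega>0$ and $0<\epsilon\le1/20$. There are laws $P_\theta$, $\theta\in\{-1,0,1\}$, for one option with $\nu\in\{-1,1\}$, such that the objective under $P_\theta$ is $\theta\epsilon\phi_\omega$ and $\mathrm{KL}(P_\theta\|P_0)\le16\epsilon^2/\kappa$.*

*Proof.* Put $\delta=1/(2\kappa)$. Let $\lambda=\omega(1+U)/2$, where $U=0$ with probability $1-\delta$ and $U$ is otherwise uniform on $(0,1)$. Thus $F(s):=\Pr(U\le s)=1-\delta+\delta s\ge1/2$ for $s\in[0,1]$.

Since $\nu^2=1$, the bid $\omega(1+s)/2$ has objective $m+\rho m^2-\rho F(s)$, where $m(s)=\mathbb E\,\nu\mathbf 1\{U\le s\}$. We therefore need
$$m(s)+\rho m(s)^2=\rho F(s)+\theta\epsilon s.\tag{5}$$

Define $S_\theta(s)=\sqrt{1+4\rho^2F(s)+4\rho\theta\epsilon s}$. We have $S_0^2\ge1+2\rho^2\ge2\kappa^2/3$ and $4\rho\epsilon\le\kappa^2\epsilon$. So $S_\theta$ is well defined, and
$$S_\theta\ge3\kappa/4,\qquad|S_\theta-S_0|\le2\kappa\epsilon/3.$$
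Equation (5) is solved by $m=(S_\theta-1)/(2\rho)$, or by $m=\theta\epsilon s$ if $\rho=0$. To realize this solution, set
$$\mathbb E(\nu\mid U=0)=\frac{m(0)}{1-\delta},\qquad \mathbb E(\nu\mid U=s)=\beta_\theta(s):=\frac{m'(s)}\delta=\frac{\rho+2\kappa\theta\epsilon}{S_\theta(s)}\quad(s>0).$$

We check that these means lie in $[-1,1]$. The number $m(0)$ is nonnegative and does not depend on $\theta$. It is at most $1-\delta$, because $\rho\delta\le1$ implies $(1-\delta)+\rho(1-\delta)^2\ge\rho(1-\delta)$. Also $0\le\beta_0\le1/\sqrt2$, and
$$|\beta_\theta-\beta_0|=\frac{|2\kappa\theta\epsilon+\beta_0(S_0-S_\theta)|}{S_\theta}\le4\epsilon\le\frac15.$$

The laws differ only in the conditional law of $\nu$ on the event $U>0$. Bounding the conditional KL divergence by the $\chi^2$ divergence gives
$$\mathrm{KL}(P_\theta\|P_0)\le\delta\sup_s\frac{(\beta_\theta-\beta_0)^2}{1-\beta_0^2}\le32\delta\epsilon^2=\frac{16\epsilon^2}\kappa.\qquad∎$$

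**Proof of Theorem 2.** First let $K\ge2$, and fix $n\le K/2$. Set
$$d=\lfloor K/n\rfloor\ge2,\qquad\omega=B/n,\qquad\epsilon=\frac{\min\{a_n,b_n(T)\}}{20n}\le\frac1{20}.$$
Form $n$ disjoint groups of $d$ options. Choose one option uniformly and independently from each group, and call the chosen set $S$. Given $S$, the options are independent, with law $P_1$ on $S$ and $P_0$ elsewhere. Then
$$g(x)=\epsilon\sum_{k\in S}\phi_\omega(x_k),\qquad g^*=n\epsilon.$$
By Hölder's inequality, $g$ has Lipschitz constant at most $(2\epsilon/\omega)n^{1-1/p}\le L$. Thus A1–A3 hold.

Fix a policy. Let $P$ be the joint law of $S$, all prices, and the policy's random seed. Let $Q$ be the same law except that every option follows $P_0$. Since $\ell_n\le1+\log(d+1)\le4\log d$,
$$\mathrm{KL}(P\|Q)\le16nT\epsilon^2/\kappa\le n\ell_n/25\le0.16\,n\log d.$$

Fix a day $t$, and put $\phi_k=\phi_\omega(x_{t,k})$ and $H=\sum_{k\in S}\phi_k$. The budget gives $\sum_k\phi_k\le n$. Under $Q$, the set $S$ is independent of $x_t$. Using $d^{\phi}\le1+(d-1)\phi$ on $[0,1]$ and then the AM–GM inequality,
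$$\mathbb E_Q(d^H\mid x_t)\le\prod_{\text{groups }G}\Big(1+\frac{d-1}d\sum_{k\in G}\phi_k\Big)\le(2-1/d)^n\le d^{0.59n}.$$
The last inequality is checked directly for $d=2,3$ and is immediate for $d\ge4$.

Apply the entropy inequality $\mathbb E_PX\le\mathrm{KL}(P\|Q)+\log\mathbb E_Qe^X$ to $X=H\log d$. It gives $\mathbb E_PH\le3n/4$. Each day therefore contributes regret at least $n\epsilon/4$ on average over $S$, and
$$\mathcal R_T^*\ge\frac T{80}\min\{a_n,b_n(T)\}.$$
For $n>K/2$, use $n'=\lfloor K/2\rfloor\ge n/3$, for which $a_{n'}\ge a_n$ and $b_{n'}\ge b_n/3$. This proves the theorem for $K\ge2$.

For $K=1$, take $\omega=B$ and $\epsilon=\Psi(T)/20$. The laws $P_1$ and $P_{-1}$ satisfy A1–A3, and $T\,\mathrm{KL}(P_{\pm1}\|P_0)\le1/25$. By Pinsker's inequality and the triangle inequality, their $T$-fold products are at total variation distance at most $2/\sqrt{50}<1/2$. The regret on day $t$, averaged over the two laws, is
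$$\frac\epsilon2\big(1-\mathbb E_1\phi_\omega(x_t)+\mathbb E_{-1}\phi_\omega(x_t)\big)\ge\frac\epsilon4.$$
Summing over days completes the proof. ∎

**Proof of Proposition 1.** Give option 1 the law $P_1$ of Lemma 4 with $\omega=1$ and amplitude $1/20$. Independently, let all other options share a single daily draw from $P_\theta$, with $\omega=1/(K-1)$, $\epsilon=20C/\sqrt T$, and $\theta\in\{0,1\}$. Denote the laws of the whole history by $Q_\theta$. Then $\mathrm{KL}(Q_1\|Q_0)\le6400C^2$. For $\theta=0$, the objective is $\phi_1(x_1)/20$, which satisfies A3 with $L=1$.

Let $A$ be the event that $x_{t,1}<1/2$ on more than half of the days. For $\theta=1$ and large $T$, a day with $x_{t,1}\ge1/2$ has regret at least $(K-1)\epsilon/2-1/20\ge K\epsilon/4$. The assumed guarantee gives
$$Q_1(A^c)\,TK\epsilon/8\le CK\sqrt T,$$
so $Q_1(A)\ge1/2$. By data processing,
$$6400C^2\ge\tfrac12\log\frac1{Q_0(A)}-\log2.$$
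Thus $Q_0(A)$ is bounded below by a positive function of $C$. For $\theta=0$, the regret on $A$ is at least $T/40$. ∎

## Appendix D: Proof of Theorem 3

The bound $2KT$ holds for every policy, so for the upper bound it suffices to prove $360K\sqrt{\Lambda T}$. The policy restarts on the epochs $N\le t<2N$, for $N=1,2,4,\dots$. We show that each epoch, or any initial part of it, has regret at most $103K\sqrt{\Lambda N}$. Summing over epochs then gives the result.

If $N<\Lambda$, bid zero, at a cost of at most $KN\le K\sqrt{\Lambda N}$. Otherwise put $J=\lfloor\log_2(N/\Lambda)\rfloor$.

### 1) Nested grids

Let $\mathcal G_{k,0}=\{0\}$. For $1\le j\le J$, define $\mathcal G_{k,j}$ as follows.

- Under (I), take $0$ and the order statistics of $\lambda_{1,k},\dots,\lambda_{N-1,k}$ of ranks $iN2^{-j}$, $1\le i<2^j$, discarding those above $B$.
- Under (II), take the multiples of $2^{-j}/D$ in $[0,B]$.

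A *gap* of a grid $\mathcal G$ is a connected component of $(0,B]\setminus\mathcal G$. Let $R_{k,j}(z)=|\mathcal G_{k,j}\cap(0,z]|$. The grids have three properties.

**(G1)** On each day of the epoch, every gap of $\mathcal G_{k,j}$ has conditional probability at most $p_{k,j}$. Here $p_{k,j}$ is determined before the epoch, and $\mathbb Ep_{k,j}\le2^{(1-j)/2}$.

**(G2)** The DA prices of option $k$ on two given distinct days of the epoch lie in the same gap of $\mathcal G_{k,J}$ with probability at most $2^{1-J}\le4\Lambda/N$.

**(G3)** For $x\in\mathcal F$ and $j\ge1$, $\sum_k\log(1+R_{k,j}(x_k))\le Kj\Lambda$.

To verify these under (I), write the past prices as quantile transforms of independent uniform variables. The $\mu_k$-mass strictly between two order statistics is at most the corresponding uniform spacing, even if $\mu_k$ has atoms. With $b=N2^{-j}$, each of the $2^j$ relevant spacings has second moment $b(b+1)/(N(N+1))\le2\cdot4^{-j}$. Hence
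$$\mathbb E\sum_{\text{gaps }I}\mu_k(I)^2\le2^{1-j}.$$
This gives (G2), and it gives (G1) with $p_{k,j}=\max_I\mu_k(I)$. Property (G3) follows from $1+R_{k,j}\le2^j$.

Under (II), each gap has conditional probability at most $2^{-j}$, which gives (G1) and (G2). By concavity, the sum in (G3) is at most $K\log(1+2^jDB/K)\le Kj\Lambda$.

### 2) A linear representation

Let $[\,\cdot\,]_j$ denote rounding down to the level-$j$ grid of the relevant option. Introduce a coordinate $e=(k,j,z)$ for each $1\le j\le J$ and $z\in\mathcal G_{k,j}\setminus\mathcal G_{k,j-1}$. Define
$$\chi_e(x)=\mathbf 1\{[x_k]_j=z\},\qquad q_{t,e}=\nu_{t,k}\mathbf 1\{[z]_{j-1}<\lambda_{t,k}\le z\}.$$
Telescoping over $j$ gives $\langle q_t,\chi(x)\rangle=y_t([x]_J)$.

The interval $([x_k]_J,x_k]$ lies in one gap of $\mathcal G_{k,J}$. Let $N_{k,I}$ count the epoch's DA prices of option $k$ in gap $I$. By (G2),
$$\mathbb E\sup_x\sum_t\big(y_t(x)-y_t([x]_J)\big)\le\sum_k\Big(\mathbb E\sum_IN_{k,I}^2\Big)^{1/2}\le K\sqrt{N+4\Lambda N}\le K\sqrt{5\Lambda N}.\tag{6}$$
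If there are no coordinates, the policy bids zero, and (6) suffices.

### 3) The regularized leader

Let $\mathcal W$ be the convex hull of $\chi(\mathcal F)$. For $e=(k,j,z)$, set
$$\eta_e=2^{j/4}\sqrt{\Lambda/N}\le1,\qquad\delta_e=R_{k,j}(z)^{-2}.$$
Define
$$\Phi(w)=\sum_e\frac{(w_e+\delta_e)\log(1+w_e/\delta_e)-w_e}{\eta_e},\qquad U_t(w)=\sum_{s=N}^{t-1}\langle q_s,w\rangle-\Phi(w).$$
Let $w_t$ maximize $U_t$ on $\mathcal W$. Since $\Phi\ge0$ and $\Phi(0)=0$, we have $\max U_N=0$.

Let $\mathcal B_\Phi$ be the Bregman divergence of $\Phi$. Optimality of $w_t$ gives $U_t(w)\le U_t(w_t)-\mathcal B_\Phi(w,w_t)$ on $\mathcal W$. Add $\langle q_t,w\rangle$ and maximize the right side coordinatewise over $w_e>-\delta_e$. This gives
$$\max U_{t+1}-\max U_t\le\langle q_t,w_t\rangle+\sum_e\frac{w_{t,e}+\delta_e}{\eta_e}\big(\exp(\eta_eq_{t,e})-1-\eta_eq_{t,e}\big).$$
We have $\exp(s)-1-s\le s^2$ for $|s|\le1$. Summing over days, for every price sequence and every $x\in\mathcal F$,
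$$\sum_t\langle q_t,\chi(x)-w_t\rangle\le\Phi(\chi(x))+\sum_t\sum_e\eta_e(w_{t,e}+\delta_e)q_{t,e}^2.\tag{7}$$

For the first term on the right, use
$$(1+\delta_e)\log(1+1/\delta_e)-1\le\log(1+1/\delta_e)\le2\log(1+R_{k,j}(z)).$$
For each $(k,j)$, at most one coordinate of $\chi(x)$ is nonzero. Thus (G3) gives
$$\Phi(\chi(x))\le2K\sqrt{\Lambda N}\sum_{j\ge1}j2^{-j/4}\le67K\sqrt{\Lambda N}.\tag{8}$$

For the second term, $([z]_{j-1},z]$ lies in a gap of $\mathcal G_{k,j-1}$. Given the past, $w_t$ is fixed and $q_{t,e}^2$ has mean at most $p_{k,j-1}$. For each $(k,j)$, we also have $\sum_z(w_{t,e}+\delta_e)\le1+\sum_{i\ge1} i^{-2}\le3$. By (G1), the expectation of the second term is at most
$$6K\sqrt{\Lambda N}\sum_{j\ge1}2^{-j/4}\le32K\sqrt{\Lambda N}.\tag{9}$$

### 4) Computing feasible bids

Let $m$ be the number of coordinates. Each grid has at most $N$ points under (I), and at most $1+NDB$ under (II). So $m$ and $H=\sqrt N\max_e\delta_e^{-1}$ are polynomially bounded. On $[0,1]^m$, the Hessian of $\Phi$ has eigenvalues in $[1/2,H]$, and the gradient of $U_t$ is polynomially bounded.

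For $w\in\mathcal W$, the function $x\mapsto\langle\nabla U_t(w),\chi(x)\rangle$ is a sum of functions of the individual bids, each vanishing at zero. After rescaling, Lemma 1 maximizes it over feasible bids on the level-$J$ grids within any error $\zeta>0$. The running time is polynomial in the above parameters and $1/\zeta$.

Start from $w^{(0)}=0$. At step $i$, compute such a maximizer $x^{(i)}$ for $w^{(i)}$, and set
$$w^{(i+1)}=(1-\gamma_i)w^{(i)}+\gamma_i\chi(x^{(i)}),\qquad\gamma_i=\frac2{i+2}.$$
By concavity and the Hessian bound, $\Delta_i=U_t(w_t)-U_t(w^{(i)})$ satisfies
$$\Delta_{i+1}\le(1-\gamma_i)\Delta_i+\gamma_i\zeta+\gamma_i^2Hm/2.$$
Induction gives $\Delta_i\le\zeta+2Hm/(i+2)$ for $i\ge1$.

Take $\zeta=1/(8mN^2)$. Polynomially many steps produce $\tilde w_t$ with $U_t(w_t)-U_t(\tilde w_t)\le1/(4mN^2)$. Strong concavity gives $\|\tilde w_t-w_t\|_2\le1/(N\sqrt m)$, and hence $|\langle q_t,\tilde w_t-w_t\rangle|\le1/N$.

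The point $\tilde w_t$ is an explicit convex combination of the vectors $\chi(x^{(i)})$. The policy draws $x_t$ from the bids $x^{(i)}$ with these weights. Every draw meets the budget. Given the past and the day's prices, the expected payoff is $\langle q_t,\tilde w_t\rangle$. By (6)–(9), the regret of the epoch is at most
$$(\sqrt5+67+32)K\sqrt{\Lambda N}+1\le103K\sqrt{\Lambda N}.$$

### 5) Lower bounds

For i.i.d. prices, $\widetilde{\mathcal R}_T\ge\mathcal R_T^\mu(f)$. Under (I), Theorem 2 with $L=\infty$ and $\rho=0$ therefore gives the lower bound $K\sqrt T/240$.

Under (II) with $DB\ge K$, put $d=\min\{T,\lfloor\log_2(1+DB/K)\rfloor\}\ge1$. Place $2^d-1$ consecutive cells of length $1/D$ in $(0,B/K]$. All options have identical prices, generated in $d$ phases of $n=\lfloor T/d\rfloor$ days.

During a phase, the DA price is uniform on the middle one of the remaining cells, and the daily spreads are independent fair signs. Let $S_i$ be their sum in phase $i$. If $S_i>0$, keep only the cells to the right of the middle one. Otherwise keep only those to its left. On leftover days, use the first cell and zero spread. This process satisfies (II), and every policy has expected payoff zero.

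Every cell used in a phase with $S_i>0$ lies to the left of every cell used in a phase with $S_i\le0$. Some bid $z\le B/K$ therefore clears, almost surely, exactly the phases with positive sum. Bidding $z$ on every option is feasible. By Hölder's inequality,
$$\mathbb E|S_i|\ge\frac{(\mathbb ES_i^2)^{3/2}}{(\mathbb ES_i^4)^{1/2}}\ge\sqrt{n/3}.$$
Using $n\ge T/(2d)$ and $\Lambda\le3\lfloor\log_2(1+DB/K)\rfloor$, we conclude that
$$\widetilde{\mathcal R}_T\ge K\sum_{i=1}^d\mathbb E(S_i)_+\ge\frac{K\sqrt{Td}}{2\sqrt6}\ge\frac K9\min\{T,\sqrt{\Lambda T}\}.\qquad∎$$
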